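# Random Number Generation from Markov Chains: A Short Proof of the Non-Asymptotic and Asymptotic Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hayashi and Watanabe bounded the leakage of random number generation from a Markov source, with and without side information, by quantities that can be evaluated at a cost independent of the block length. From these bounds they deduced the large deviation, moderate deviation, second order and relative entropy asymptotics. We give a short self-contained proof of these results. The hardest one is the large deviation converse for two-universal hashing. We obtain it by splitting a probability vector into its largest entries and the rest, and by testing two hash bins against a sine function. This argument needs no change of measure, two-parameter Rényi entropy or inverse rate function. It also gives the exact exponent below the critical rate.

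## I. Introduction

### A. Uniform and Secure Uniform Random Number Generation

Suppose that a key is computed from a sequence $X^n$ and that a third party observes $Y^n$. The task of making the key nearly uniform and nearly independent of $Y^n$ is secure uniform random number generation (SURNG). When $Y^n$ is constant, it is uniform random number generation (URNG).

Hayashi and Watanabe [1] analyzed both tasks for a Markov chain $(X^n,Y^n)$. Their main result is the group of theorems listed in Table I. At its center is [1, Theorem 30], which was new even for i.i.d. sources. It shows that, for a strongly non-hidden chain, the worst leakage of a two-universal hash family of rate $R$ decays with exponent

$$
\max_{0\le\theta\le1}\frac{\theta\,\big(H^{\uparrow,W}_{1+\theta}(X|Y)-R\big)}{1+\theta},\tag{1}
$$

provided that $R$ is not below a critical rate. We prove this theorem and the others in the table.

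**Table I. Results of [1] and their location in this paper.**

| Result | URNG in [1] | SURNG in [1] | Here |
|---|---|---|---|
| Finite-length bounds | Thms. 10–12 | Thms. 23–26 | Theorem 1, Appendix |
| Large deviation | Thms. 15, 16 | Thms. 29, 30 | Theorem 2 |
| Moderate deviation | Thm. 17 | Thm. 31 | Theorem 3 |
| Second order | Thm. 18 | Thm. 32 | Theorem 4 |
| Relative entropy criterion | Thms. 13, 14, 19 | Thms. 27, 28, 33 | Theorem 5 |

Theorems 13 and 27 of [1] need a small correction, which is explained in the Appendix.

### B. Existing Proofs

The converse for (1) in [1] has four stages.

1. A bound imported from [2] compares the leakage with the probability of a short list.
2. The list is described by a likelihood ratio against a tilted distribution of $Y^n$. Its threshold is located by two nested inverse functions.
3. The resulting tail probability is bounded by a change of measure imported from [4].
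4. This bound involves a two-parameter conditional Rényi entropy. Its evaluation for Markov chains, its concavity, and its stationarity in the second parameter are imported from [3].

Two recent papers prove (1) at all rates for i.i.d. sources, even with quantum side information. Regula and Cheng [5] adapt the Haagerup–Musat approach to operator Khintchine inequalities. Cheng, Gao, Li and Qiu [6] use noncommutative Rosenthal inequalities. Both then invoke known exponents of hypothesis testing.

The connection between list probabilities and Arimoto's entropy is known from the theory of guessing [7]. Li [8] derived a large deviation principle for conditional guesswork, using bounds on guessing moments and the Gärtner–Ellis theorem.

### C. Main Contribution for Non-Asymptotic Analysis

We replace the four stages by two elementary inequalities.

- **A three-point inequality (Lemma 2).** It bounds the probability of the best list from below by three values of Arimoto's entropy. This is the same function that appears in the achievability bound, so the converse needs no further information measure. The proof combines Stechkin's lemma from approximation theory (see [9]) with the Paley–Zygmund argument [10].
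- **A sine test (Lemma 7).** It bounds the leakage from below by the probability of a list, and it allows long lists as well as short ones. The device is modeled on the Riesz-product proofs of Khintchine-type inequalities (see [11]). Up to the constant, the inequality is contained in the one-shot converse of [5], and for short lists it goes back to [2].

The remaining ingredients are known, and we include their short proofs. They are the achievability bound of [2] (see also [12]), the Perron–Frobenius estimate of [3], and the converse for arbitrary functions in [1].

### D. Main Contribution for Asymptotic Analysis

One limit argument (Lemma 3) yields both large deviation converses and the moderate deviation converse. It is a one-sided form of the Gärtner–Ellis bound [13], and a similar passage to the limit occurs in [1].

Since long lists are allowed, we obtain (1) for Markov chains at every positive rate. The trade-off between list size and list probability used for this purpose also appears in [6].

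Apart from elementary inequalities, we quote only two results: the Perron–Frobenius theorem and, for the second order, the continuity theorem for moment generating functions.

### E. Organization of Paper and Notations

Section II introduces the information measures, and Section III treats SURNG and URNG together. The Appendix recovers the finite-length formulas exactly as they appear in [1]. No other part of the paper depends on it.

Alphabets are finite, logarithms are natural, and $[x]_+:=\max(x,0)$. For a nonnegative vector $p$ we write $p(\Omega):=\sum_{x\in\Omega}p(x)$ and

$$
\|p\|_{(s)}:=\|p\|_{1/(1-s)}\qquad(0\le s<1).
$$

Thus $\|p\|_{(0)}=\|p\|_1$ and $\|p\|_{(1/2)}=\|p\|_2$. Whenever $s$ and $\theta$ occur together, they are related by $s=\theta/(1+\theta)$.

## II. Information Measures

### A. Information Measures for Single-Shot Setting

Let $p_y:=P_{XY}(\cdot,y)$, discarding those $y$ with $P_Y(y)=0$, and let $L:=P_{X|Y}(X|Y)$. Define

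$$
G(s):=\sum_y\|p_y\|_{(s)},\qquad Z(\theta):=\mathbb E[L^\theta].
$$

In terms of the upper (Arimoto) and lower conditional Rényi entropies of [1], we have $G(s)=e^{-sH^\uparrow_{1+\theta}(X|Y)}$ and $Z(\theta)=e^{-\theta H^\downarrow_{1+\theta}(X|Y)}$. For $\theta\ge0$, Jensen's inequality gives

$$
G(s)=\sum_yP_Y(y)\Big(\sum_xP_{X|Y}(x|y)^{1+\theta}\Big)^{\frac1{1+\theta}}\le Z(\theta)^{\frac1{1+\theta}},\tag{2}
$$

with equality when $\mathcal Y$ is a singleton.

For real $m>0$, the probability of the best list of size $m$ is

$$
T(m):=\max\big\{\Pr\{X\in\Omega_Y\}:\ |\Omega_y|\le m\text{ for all }y\big\}.
$$

The *$m$-head* of a nonnegative vector keeps its $\lfloor m\rfloor$ largest entries (all of them, if there are fewer) and sets the others to zero. If $h_y$ is the $m$-head of $p_y$, then $T(m)=\sum_y\|h_y\|_1$.

**Lemma 1 (Stechkin).** Let $h$ be the $m$-head of $p$. For $0\le r\le t<1$,

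$$
\|p-h\|_{(t)}\le m^{r-t}\|p\|_{(r)}.
$$

*Proof.* Put $\alpha=1/(1-r)$ and $\beta=1/(1-t)$. Each nonzero entry of $p-h$ is matched or exceeded by more than $m$ entries of $p$, counting itself. Hence $\|p-h\|_\infty\le m^{-1/\alpha}\|p\|_\alpha$, and

$$
\|p-h\|_\beta\le\|p-h\|_\infty^{1-\alpha/\beta}\|p\|_\alpha^{\alpha/\beta}\le m^{1/\beta-1/\alpha}\|p\|_\alpha.\qquad\blacksquare
$$

**Lemma 2 (Three-point inequality).** Let $m>0$ and $0\le r<t<u$. The inequality

$$
B(t)\le m^{r-t}B(r)+Q^{\,1-t/u}\,B(u)^{t/u}\tag{3}
$$

holds in each of the following cases:

- (a) $B=G$ and $Q=T(m)$, with $u<1$;
- (b) $B(t)=\mathbb E[U^t]$ and $Q=\Pr\{U\ge1/m\}$, for a positive random variable $U$ with finitely many values.

*Proof.* (a) The triangle inequality, Lemma 1 and Hölder's inequality give

$$
\|p_y\|_{(t)}\le\|p_y-h_y\|_{(t)}+\|h_y\|_{(t)}\le m^{r-t}\|p_y\|_{(r)}+\|h_y\|_1^{1-t/u}\,\|p_y\|_{(u)}^{t/u}.
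$$

Sum over $y$ and apply Hölder's inequality to the last sum.

(b) On $\{U<1/m\}$ use $U^t\le m^{r-t}U^r$. On the complement use Hölder's inequality. $\blacksquare$

If bounds $B^-\le B\le B^+$ are available, then solving (3) for $Q$ gives

$$
Q\ge\Gamma_B(m):=\sup_{0\le r<t<u}\left(\frac{[B^-(t)-m^{r-t}B^+(r)]_+}{B^+(u)^{t/u}}\right)^{\frac u{u-t}},\tag{4}
$$

where $u<1$ in case (a). The asymptotic form of this bound is as follows.

**Lemma 3.** Fix $r\ge0$ and $r'>r$. Suppose that $B_n,Q_n,m_n$ satisfy (3) whenever $r<t<u<r'$. Suppose also that, for some $b_n\to\infty$,

$$
-\frac{\log B_n(t)}{b_n}\to\beta(t)\quad(r\le t<r'),\qquad\frac{\log m_n}{b_n}\to a.
$$

If $\beta$ has a right derivative at $r$ and $a>\beta'(r)$, then

$$
\limsup_{n\to\infty}-\frac{\log Q_n}{b_n}\le\beta(r)-r\beta'(r).
$$

*Proof.* For $t>r$ close to $r$ we have $\beta(t)<\beta(r)+(t-r)a$. Hence $m_n^{r-t}B_n(r)\le B_n(t)/2$ for large $n$. By (3), the upper limit is at most

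$$
\frac{u\beta(t)-t\beta(u)}{u-t}.
$$

Let $t\downarrow r$ and then $u\downarrow r$. $\blacksquare$

### B. Information Measures for Transition Matrix

Let $W(x,y|x',y')$ be an irreducible transition matrix. We use the two conditions of [1].

**Assumption 1 (Non-hidden).** The sum $W_Y(y|y'):=\sum_xW(x,y|x',y')$ does not depend on $x'$.

**Assumption 2 (Strongly non-hidden).** For each $s\in[0,1)$, the norm $K_s(y|y'):=\|W(\cdot,y|x',y')\|_{(s)}$ does not depend on $x'$.

Assumption 2 implies Assumption 1. URNG is the case where $\mathcal Y$ is a singleton. It always satisfies Assumption 1, but need not satisfy Assumption 2.

By the Perron–Frobenius theorem [14, Theorem 8.4.4], the spectral radius $\lambda(A)$ of a nonzero irreducible nonnegative matrix $A$ is a positive, algebraically simple eigenvalue with a positive left eigenvector $v$. We normalize $\min_iv_i=1$. Suppose that the nonzero entries of $A$ are positive analytic functions of a parameter. Then, by simplicity and the implicit function theorem, $\lambda(A)$ is analytic and $v$ is continuous in that parameter.

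Let $\tilde W_\theta:=W^{1+\theta}W_Y^{-\theta}$. Powers and products of this kind are taken entrywise, and zero entries remain zero. The matrices $\tilde W_\theta$ and $K_s$ are irreducible, because they have the supports of $W$ and $W_Y$. Define

$$
\psi(\theta):=-\log\lambda(\tilde W_\theta),\qquad g(s):=-\log\lambda(K_s)
$$

under Assumptions 1 and 2, respectively. For URNG, define instead $g(s):=\psi(\theta)/(1+\theta)$. Both functions are analytic. In the notation of [1],

$$
\psi(\theta)=\theta H^{\downarrow,W}_{1+\theta}(X|Y),\qquad g(s)=sH^{\uparrow,W}_{1+\theta}(X|Y),
$$

$$
H:=\psi'(0)=H^W(X|Y),\qquad V:=-\psi''(0)=\mathsf V^W(X|Y).
$$

### C. Information Measures for Markov Chain

**Lemma 4.** With $A$ and $v$ as above and any vector $w\ge0$,

$$
\frac{\lambda(A)^{n-1}\,v^{\mathsf T}w}{\max_iv_i}\le\mathbf 1^{\mathsf T}A^{n-1}w\le\lambda(A)^{n-1}\,v^{\mathsf T}w.
$$

*Proof.* Multiply $v/\max_iv_i\le\mathbf 1\le v$ by $A^{n-1}w$. $\blacksquare$

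Let $(X^n,Y^n)$ be the chain with transition matrix $W$ and arbitrary initial distribution $P_{X_1Y_1}$. A subscript $n$ indicates a quantity of Section II-A evaluated for $(X^n,Y^n)$. Summing out $x_n,x_{n-1},\dots,x_1$ in this order gives

$$
\|p_{y^n}\|_{(s)}=w_s(y_1)\prod_{i=2}^nK_s(y_i|y_{i-1}),\qquad w_s(y):=\|P_{X_1Y_1}(\cdot,y)\|_{(s)}.\tag{5}
$$

This holds for $s=0$ under Assumption 1, and for every $s$ under Assumption 2. Under the respective assumptions, it follows that

$$
Z_n(\theta)=\mathbf 1^{\mathsf T}(\tilde W_\theta)^{n-1}\big(P_{X_1Y_1}^{1+\theta}P_{Y_1}^{-\theta}\big),\qquad G_n(s)=\mathbf 1^{\mathsf T}(K_s)^{n-1}w_s.
$$

Let $Z_n^\pm$ and $G_n^\pm$ be the upper and lower bounds that Lemma 4 gives for these expressions. For URNG, equality in (2) allows us to take $G_n^\pm(s):=Z_n^\pm(\theta)^{1/(1+\theta)}$. Each of these bounds is computed from one eigenpair of a matrix that does not depend on $n$. They show that

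$$
-\tfrac1n\log Z_n(\theta)\to\psi(\theta),\qquad-\tfrac1n\log G_n(s)\to g(s).\tag{6}
$$

By Hölder's inequality, $Z_n$ and $G_n$ are log-convex. Hence $\psi$ and $g$ are concave, and $V\ge0$.

At $\theta=0$ we have $\lambda=1$, $v=\mathbf 1$ and $v^{\mathsf T}w=1$. By continuity, $\log Z_n(\theta)+n\psi(\theta)\to0$ as $\theta\to0$, uniformly in $n$. Taylor's formula then gives, for every sequence $\theta_n\to0$,

$$
\log\mathbb E\big[(e^{nH}L_n)^{\theta_n}\big]=\big(\tfrac V2+o(1)\big)\,n\theta_n^2+o(1).\tag{7}
$$

## III. Secure Uniform Random Number Generation

### A. Problem Formulation

For $f:\mathcal X\to\{1,\dots,M\}$, let

$$
\Delta[f]:=\frac12\sum_{z,y}\Big|P_{f(X)Y}(z,y)-\frac{P_Y(y)}M\Big|,\qquad D[f]:=\log M-H(f(X)|Y).
$$

A random function $F$, independent of $(X,Y)$, is *two-universal* if $\Pr\{F(x)=F(x')\}\le1/M$ for all $x\ne x'$. Define

$$
\Delta(M):=\min_f\Delta[f],\qquad\overline\Delta(M):=\sup_F\mathbb E\,\Delta[F],
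$$

where the supremum is over two-universal $F$. Define $D(M)$ and $\overline D(M)$ in the same way. Then $\Delta\le\overline\Delta$ and $D\le\overline D$. From Section III-C on, these quantities refer to $(X^n,Y^n)$.

For a fixed random function $F$ and a nonnegative vector $p$, put

$$
S_z:=p(F^{-1}(z))-\frac{\|p\|_1}M,\qquad d(p):=\frac12\sum_z\mathbb E|S_z|.
$$

With this notation, $\mathbb E\,\Delta[F]=\sum_yd(p_y)$.

### B. Single Shot Bounds

We begin with achievability. The $\ell_2$ estimate in the proof is the leftover hash lemma [15], [16].

**Lemma 5** (cf. [2]). For $0\le s\le1/2$ and $m>0$,

$$
\overline\Delta(M)\le\tfrac32M^sG(s),\qquad\overline\Delta(M)\le\Pr\{L\ge1/m\}+\tfrac12\sqrt{M/m}.
$$

*Proof.* The functional $d$ is subadditive, and $d(p)\le\|p\|_1$. Two-universality gives

$$
\mathbb E\sum_zS_z^2=\sum_{x,x'}p(x)p(x')\Pr\{F(x)=F(x')\}-\frac{\|p\|_1^2}M\le\|p\|_2^2.
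$$

So $d(p)\le\frac12\sqrt M\|p\|_2$ by the Cauchy–Schwarz inequality. Therefore, for $0\le h\le p_y$,

$$
d(p_y)\le\|h\|_1+\tfrac12\sqrt M\,\|p_y-h\|_2.
$$

For the first claim, let $h$ be the $M$-head of $p_y$. Hölder's inequality gives $\|h\|_1\le M^s\|p_y\|_{(s)}$, and Lemma 1 gives $\|p_y-h\|_2\le M^{s-1/2}\|p_y\|_{(s)}$.

For the second claim, let $h$ keep the entries that are at least $P_Y(y)/m$. Then $\|p_y-h\|_2\le P_Y(y)/\sqrt m$. In both cases, sum over $y$. $\blacksquare$

Next comes the converse for arbitrary functions.

**Lemma 6** (cf. [1, Lemma 29]). For $m>0$,

$$
\Delta(M)\ge(1-m/M)\Pr\{L\ge1/m\}.
$$

*Proof.* For $c\ge0$, the function $a\mapsto[a-c]_+$ is superadditive on $[0,\infty)$. Hence

$$
\Delta[f]=\sum_{z,y}\Big[P_{f(X)Y}(z,y)-\frac{P_Y(y)}M\Big]_+\ge\sum_{x,y}\Big[P_{XY}(x,y)-\frac{P_Y(y)}M\Big]_+=\mathbb E\Big[1-\frac1{ML}\Big]_+.
$$

Restrict the expectation to $\{L\ge1/m\}$. $\blacksquare$

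Finally, we prove the converse for the worst two-universal family.

**Lemma 7 (Sine test).** For $M\ge2$ and $m\ge M/2$,

$$
\overline\Delta(M)\ge\frac14\sqrt{\frac M{2m}}\;T(m).
$$

*Proof.* Let the values $F(x)$ be independent and uniform, so that $F$ is two-universal. Put $\rho:=M/(2m)\le1$. It suffices to show that $d(p)\ge\frac14\sqrt\rho\;p(\Omega)$ whenever $1\le|\Omega|\le m$.

Let $\eta_x:=1\{F(x)=1\}-1\{F(x)=2\}$. By the symmetry of the bins, for every real $\varphi$,

$$
d(p)\ge\frac M4\,\mathbb E|S_1-S_2|\ge\frac M4\sum_xp(x)\,\mathbb E\Big[\eta_x\sin\Big(\varphi\sum_{x'\in\Omega}\eta_{x'}\Big)\Big].
$$

The $\eta_x$ are independent and have mean zero, so the terms with $x\notin\Omega$ vanish. For the other terms, use

$$
\mathbb E[\eta_xe^{i\varphi\eta_x}]=\frac{2i}M\sin\varphi,\qquad\mathbb E[e^{i\varphi\eta_x}]=1-\frac2M(1-\cos\varphi).
$$

Taking imaginary parts, we obtain

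$$
d(p)\ge\frac{\sin\varphi}2\Big(1-\frac2M(1-\cos\varphi)\Big)^{|\Omega|-1}p(\Omega).
$$

Choose $\varphi\in(0,\pi/4]$ with $1-\cos\varphi=\rho(1-1/\sqrt2)$. By Bernoulli's inequality, the power is at least $1-(1-\cos\varphi)/\rho=1/\sqrt2$. Moreover,

$$
\sin^2\varphi=(1-\cos\varphi)(1+\cos\varphi)\ge\rho\,(1-1/\sqrt2)(1+1/\sqrt2)=\rho/2.
$$

These two estimates give the claim. $\blacksquare$

### C. Finite-Length Bounds for Markov Source

**Theorem 1.** Let $n\ge1$, $M\ge2$ and $0\le\theta\le1$. Under Assumption 1,

$$
\tfrac12\Gamma_{Z_n}(M/2)\le\Delta(M)\le\overline\Delta(M)\le\tfrac32\big(M^\theta Z_n^+(\theta)\big)^{\frac1{1+\theta}}.\tag{8}
$$

Under Assumption 2, and also for URNG, every $m\ge M/2$ satisfies

$$
\frac14\sqrt{\frac M{2m}}\;\Gamma_{G_n}(m)\le\overline\Delta(M)\le\tfrac32M^sG_n^+(s).\tag{9}
$$

*Proof.* The upper bounds follow from Lemma 5 and (2). The lower bounds follow by inserting (4) into Lemmas 6 and 7. $\blacksquare$

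### D. Large Deviation

**Theorem 2.** Suppose that $\frac1n\log M_n\to R>0$.

(i) Under Assumption 2, and also for URNG,

$$
\lim_{n\to\infty}-\frac1n\log\overline\Delta(M_n)=\max_{0\le s\le1/2}\big(g(s)-sR\big).
$$

The right-hand side is the exponent (1).

(ii) Under Assumption 1,

$$
\liminf_{n\to\infty}-\frac1n\log\overline\Delta(M_n)\ge\max_{0\le\theta\le1}\frac{\psi(\theta)-\theta R}{1+\theta}.
$$

If in addition $\inf_{\theta\ge0}\psi'(\theta)<R<H$, then

$$
\limsup_{n\to\infty}-\frac1n\log\Delta(M_n)\le\sup_{\theta\ge0}\big(\psi(\theta)-\theta R\big).
$$

*Proof.* Both achievability statements follow from the upper bounds in Theorem 1.

For the converse in (i), let $r$ attain the maximum. Take $a>\max(R,g'(r))$ and $m_n=e^{na}$, so that $m_n\ge M_n/2$ for large $n$. Lemma 7, together with Lemma 3 for $B_n=G_n$ and $b_n=n$, gives

$$
\limsup_{n\to\infty}-\frac1n\log\overline\Delta(M_n)\le g(r)-rg'(r)+\frac{a-R}2.
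$$

Let $a\downarrow\max(R,g'(r))$, so that the last term becomes $\frac12[g'(r)-R]_+$. Since $r$ is a maximizer, $g'(r)>R$ forces $r=1/2$, and $g'(r)<R$ forces $r=0$. In every case the last term therefore equals $r(g'(r)-R)$, and the bound is $g(r)-rR$.

For the converse in (ii), take $r\ge0$ with $\psi'(r)<R$. Apply Lemmas 6 and 3 with $m_n=M_n/2$, $B_n=Z_n$ and $b_n=n$. They bound the upper limit by $\psi(r)-r\psi'(r)$. Now let $r$ tend to the infimum $r_0$ of such points. Since $\psi'(0)=H>R$, continuity gives $\psi'(r_0)=R$. The bound thus tends to $\psi(r_0)-r_0R$. $\blacksquare$

**Remark 1.** The converse in [1, Theorems 15 and 30] has the supremum over $0\le s<1$ in place of the maximum over $0\le s\le1/2$, so it follows from (i). In [1] the suprema are also written as the values of $g(s)-sR$ and $\psi(\theta)-\theta R$ at stationary points. The two forms agree by concavity.

### E. Moderate Deviation

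**Theorem 3.** Suppose that Assumption 1 holds. Let $0<\tau<1/2$, $\delta>0$ and $\log M_n=nH-(\delta+o(1))n^{1-\tau}$. Then

$$
\lim_{n\to\infty}\frac{-\log\Delta(M_n)}{n^{1-2\tau}}=\lim_{n\to\infty}\frac{-\log\overline\Delta(M_n)}{n^{1-2\tau}}=\frac{\delta^2}{2V},
$$

where the value is $\infty$ if $V=0$.

*Proof.* Put

$$
b_n:=n^{1-2\tau},\qquad U_n:=(e^{nH}L_n)^{n^{-\tau}},\qquad m_n:=(e^{-nH}M_n/2)^{n^{-\tau}}.
$$

Then $b_n^{-1}\log m_n\to-\delta$. By (7), $b_n^{-1}\log\mathbb E[U_n^t]\to Vt^2/2$ for each $t$.

Lemma 5 and (2), with $\theta=tn^{-\tau}$ and $t>0$, give

$$
\liminf_{n\to\infty}-b_n^{-1}\log\overline\Delta(M_n)\ge t\delta-Vt^2/2.
$$

The supremum over $t$ is $\delta^2/(2V)$. This settles the case $V=0$.

Now let $V>0$. Lemma 6 gives $\Delta(M_n)\ge\frac12\Pr\{U_n\ge1/m_n\}$. Apply Lemma 3 with $\beta(t)=-Vt^2/2$, $a=-\delta$ and any $r>\delta/V$. It yields

$$
\limsup_{n\to\infty}-b_n^{-1}\log\Delta(M_n)\le Vr^2/2.
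$$

Let $r\downarrow\delta/V$ and use $\Delta\le\overline\Delta$. $\blacksquare$

### F. Second Order

Let $M(n,\varepsilon)$ and $\overline M(n,\varepsilon)$ be the suprema of those $M$ with $\Delta(M)\le\varepsilon$ and $\overline\Delta(M)\le\varepsilon$, respectively. Let $\Phi$ be the standard normal distribution function.

**Theorem 4.** Under Assumption 1, for $0<\varepsilon<1$,

$$
\lim_{n\to\infty}\frac{\log M(n,\varepsilon)-nH}{\sqrt n}=\lim_{n\to\infty}\frac{\log\overline M(n,\varepsilon)-nH}{\sqrt n}=\sqrt V\,\Phi^{-1}(\varepsilon).
$$

*Proof.* By (7) with $\theta_n=-t/\sqrt n$, the moment generating function of $(-\log L_n-nH)/\sqrt n$ converges to $e^{Vt^2/2}$ for every real $t$. Such convergence implies convergence in distribution [17], here to the normal law with mean $0$ and variance $V$. Put $b^*:=\sqrt V\Phi^{-1}(\varepsilon)$ and $m:=e^{nH+b\sqrt n}$.

If $b<b^*$, then $\Pr\{L_n\ge1/m\}$ has a limit smaller than $\varepsilon$. Take $M=\lceil m/n\rceil$. Either $M=1$ and the leakage is zero, or $M/m\le2/n$. So Lemma 5 gives $\overline\Delta(M)\le\varepsilon$ for large $n$.

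If $b>b^*$, the limit is larger than $\varepsilon$. For large $n$, Lemma 6 then gives $\Delta(M)>\varepsilon$ for all $M\ge nm$. Since $\overline M(n,\varepsilon)\le M(n,\varepsilon)$, both limits equal $b^*$. $\blacksquare$

### G. Modified Mutual Information Rate

The upper bound in the next theorem rests on a known single-shot estimate [18].

**Theorem 5.** Under Assumption 1, for $0<\theta\le1$,

$$
\log M-\tfrac1\theta\log Z_n^+(-\theta)\le D(M)\le\overline D(M)\le\tfrac1\theta\log\big(1+M^\theta Z_n^+(\theta)\big).\tag{10}
$$

If $\frac1n\log M_n\to R$, then $\frac1nD(M_n)$ and $\frac1n\overline D(M_n)$ both converge to $[R-H]_+$.

*Proof.* Jensen's inequality gives

$$
H(f(X^n)|Y^n)\le H(X^n|Y^n)=\mathbb E[-\log L_n]\le\tfrac1\theta\log Z_n(-\theta),
$$

which proves the lower bound.

For the upper bound, fix $(x^n,y^n)$ and consider the conditional probability, given $y^n$, of the bin containing $x^n$. By two-universality, its mean over $F$ is at most $P_{X^n|Y^n}(x^n|y^n)+1/M$. Jensen's inequality and $(1+a)^\theta\le1+a^\theta$ now give

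$$
\mathbb E\,D[F]\le\mathbb E\log(1+ML_n)\le\tfrac1\theta\log\big(1+M^\theta Z_n(\theta)\big).
$$

By (10) and $D\ge0$, all limit points of the two normalized sequences lie between $[R+\psi(-\theta)/\theta]_+$ and $[R-\psi(\theta)/\theta]_+$. Let $\theta\downarrow0$. $\blacksquare$

## IV. Discussion and Conclusion

Both directions of the exponent (1) come from one decomposition of $p_y$ into its head and the rest. Achievability bounds the head in $\ell_1$ and the rest in $\ell_2$. The converse compares three norms of $p_y$ to show that the head cannot be too light, and the sine test converts that weight into leakage.

The proof of Theorem 2(i) uses the Markov property only to show that the limit $g$ in (6) exists and is differentiable. It therefore applies to every source with these two properties. Such a statement could also be assembled from [5] and [8], at the cost of their longer proofs.

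As in [1], the large deviation exponent of $\Delta(M)$ itself is bounded but not determined.

## Appendix: The Finite-Length Formulas in Their Original Form

### A. Direct Identifications

In the notation of [1, Lemmas 8 and 9],

$$
-\log Z_n^+(\theta)=(n-1)\psi(\theta)+\underline\delta(\theta),\qquad-\log Z_n^-(\theta)=(n-1)\psi(\theta)+\overline\delta(\theta).
$$

Under Assumption 2, likewise, $-\log G_n^+(s)=(n-1)g(s)+\underline\xi(\theta)$. Hence the upper bounds in (8) and (9) are Theorems 10, 23 and 25 of [1].

The lower bound in (8) becomes Theorems 11 and 24 of [1] on choosing

$$
(r,t,u)=\big(\theta(R),\ \tilde\theta,\ (1+\sigma)\tilde\theta\big)
$$

in (4), where $\sigma$ is the parameter called $s$ there. The lower bound in (10) is Theorems 14 and 28 of [1].

The upper bound in (10) gives Theorems 13 and 27 of [1] whenever $M^\theta Z_n^+(\theta)\ge1$, because $1+a\le2a$ for $a\ge1$. The proof in [1] obtains this condition from $R\ge\psi(\theta)/\theta$ and $\underline\delta(\theta)<0$, but the latter inequality can fail. For example, consider URNG with $n=\theta=1$, $M=2$, and $X_1$ uniform on five letters. Let $W(x|x')=q(x)$ with $q$ positive and nearly deterministic. The bound printed in [1] is then $\log(4/5)<0$. So some such condition must be assumed, whereas (10) holds without it.

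### B. Theorems 12 and 26 of [1]

The lower bound in (9) is a different formula from these two theorems, and we do not claim that it is always larger. They follow instead from Lemma 2(b).

Fix $\theta\ge0$ and define

$$
U(x^n,y^n):=G_n(s)\,\frac{p_{y^n}(x^n)}{\|p_{y^n}\|_{(s)}},\qquad B(t):=\mathbb E\big[U(X^n,Y^n)^t\big].
$$

For each $y^n$ we have $\sum_{x^n}U^{1+\theta}=G_n(s)^{1+\theta}$. So at most $(c\,G_n(s))^{1+\theta}$ sequences $x^n$ satisfy $U\ge1/c$. Choose $c$ by

$$
\big(c\,G_n^+(s)\big)^{1+\theta}=M/2.\tag{11}
$$

Then Lemma 7 with $m=M/2$, followed by (4), gives

$$
\overline\Delta(M)\ge\tfrac14\Pr\{U\ge1/c\}\ge\tfrac14\Gamma_B(c).\tag{12}
$$

It remains to specify $B^\pm$. For URNG, $U=L_n$ and we take $B^\pm=Z_n^\pm$. Under Assumption 2, (5) gives

$$
B(t)=G_n(s)^t\;\mathbf 1^{\mathsf T}N^{n-1}w,\qquad N:=K_{t/(1+t)}^{1+t}K_s^{-t},\quad w:=w_{t/(1+t)}^{1+t}w_s^{-t},
$$

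where $N$ and $w$ are formed entrywise. We take $B^\pm(t)$ to be $G_n^\pm(s)^t$ times the corresponding bound of Lemma 4. In the notation of [1, Lemma 10], $-\log B^\pm(t)$ equals $(n-1)\,tH^W_{1+t,1+\theta}(X|Y)$ plus $\underline\zeta(t,\theta)$ for $B^+$, or plus $\overline\zeta(t,\theta)$ for $B^-$.

With $\theta=\theta(a(R))$ and $c=e^{na(R)}$, equation (11) is the equation that defines $R$ in Theorems 12 and 26 of [1]. Choosing $(r,t,u)=(\theta,\tilde\theta,(1+\sigma)\tilde\theta)$ in (12) and taking logarithms gives their bounds.
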